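\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\numberwithin{theo}{section}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1}: }
\newcommand{\qed}{\hfill$\square$}
\begin{document}

\title{White noise approximation of the mixture Rasch model:\\ the sharp test length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mixture Rasch model, $n$ persons with abilities drawn from an unknown density $f$ answer $m$ questions of unknown difficulty. We determine how long the test must be for the answers to be as informative about $f$ as the abilities themselves. Let $f$ be bounded away from zero on a compact interval and have H\"older smoothness $s>1/2$. The answers can be converted into a sample which is asymptotically indistinguishable from $n$ true abilities if and only if $m\gg n^{1/s}$ for $s\le2$, and $m\gg n^{5/(4s+2)}$ for $s\ge 2$. For given difficulties, the same condition is necessary and sufficient for equivalence to Gaussian white noise in Le Cam's sense. The conversion is a nonparametric version of the plausible values used in educational surveys. We also find the minimax rate for estimating $f$ for every pair $(n,m)$.
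\end{abstract}

\section{Introduction}

Large educational surveys are run in order to learn how ability is distributed in a population. Their standard model goes back to Rasch (1960). Given the abilities $\beta_1,\ldots,\beta_n$, the binary answers $X_{j,k}$ are independent with
\begin{equation}\label{model}
P(X_{j,k}=1\mid\beta_j)=\Lambda(\beta_j-\theta_k),\qquad \Lambda(x)=\frac{e^x}{1+e^x},\qquad j\le n,\ k\le m,
\end{equation}
where $\theta_k$ is the difficulty of item $k$. In the mixture model the $\beta_j$ are unobserved and i.i.d.\ with a density $f$.

Liese, Meister and Kappus (2016) approximate this model by a two-layer Gaussian experiment when $m$ grows like a sufficiently small power of $n$, with an exponent below $1/13$. They obtain confidence regions for the difficulties and name nonparametric inference on the ability distribution as the next goal. Their Gaussian experiment still shows $f$ only through the $m+1$ score probabilities. Kappus, Liese and Meister (2020) treat this inverse problem and study the optimality of a density estimator for moderately growing $m$.

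For equal and known difficulties the model is a binomial mixture. In that case Tian et al.\ (2017) and Vinayak et al.\ (2019) obtain the Wasserstein rates $1/m$ and $(m\log n)^{-1/2}$, the latter for $m$ up to about $n^{2/9}$. We also mention Zhang (1995) for mixtures of a fixed discrete exponential family, and Jochmans and Weidner (2024) for bias corrections of the empirical distribution of noisy individual estimates. Recent work on the Rasch model, such as Yang and Ma (2024) and Peng et al.\ (2025), concerns the item and person parameters rather than $f$.

Survey practice takes a more radical step. For each person a \emph{plausible value} is drawn from a posterior distribution of the ability, and these values are analysed in place of the abilities; see Mislevy (1991) and Marsman et al.\ (2016). Such a procedure is a Markov kernel. It is valid for all analyses of the released sample exactly when its output is close in total variation to a true sample. Whether any such procedure exists is therefore a question about Le Cam's deficiency.

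In this work we answer that question. For densities of smoothness $s>1/2$ on a compact interval, a valid procedure exists if and only if $m/m^*\to\infty$, where
\begin{equation}\label{mstar}
m^*=\begin{cases} n^{1/s}, & s\le 2,\\ n^{5/(4s+2)}, & s\ge2.\end{cases}
\end{equation}
The sufficiency holds for unknown difficulties, and the necessity holds even if they are known. Above the threshold, all inference on $f$ with bounded loss reduces to the classical Gaussian white noise model. In a polynomial range beyond the threshold we obtain the exact order of the Le Cam distance. We are not aware of an earlier result of this kind for the Rasch model or for binomial mixtures.

We also determine the minimax rate for $f$ without any relation between $n$ and $m$. The rate of direct observation is reached as soon as $m$ has the order $n^{2/(2s+1)}$, which is smaller than $m^*$ by a power of $n$. Between the two thresholds the rates agree but the experiments are not equivalent.

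\section{Asymptotic Equivalence}

Fix $R>0$, $s>1/2$ and $0<\kappa<1/(2R)<L$. Put $I=[-R,R]$ and $r=\lceil s\rceil-1$. The H\"older norm $\|f\|_s$ is the sum of $\max_{j\le r}\sup_I|f^{(j)}|$ and the H\"older constant of $f^{(r)}$ with exponent $s-r$. The norm of $L_2(I)$ is written $\|\cdot\|$. For $m\ge2$ the parameter sets are
\[
\Theta=\Big\{\theta\in I^m:\sum_k\theta_k=0\Big\},\qquad
{\cal F}=\Big\{f:\int_If=1,\ f\ge\kappa,\ \|f\|_s\le L\Big\}.
\]
Positive constants $c,C$ depend only on $(R,s,\kappa,L)$ and may change from line to line. We abbreviate
\[
\nu=n^{1/(2s+1)},\qquad t=\min\{s,2\},\qquad\mbox{so that}\qquad m^*=\nu^{2+1/t}.
\]

Let $P_{\theta,f}$ be the law of the answers in (\ref{model}). We compare three experiments indexed by $f\in{\cal F}$. In ${\cal A}^\theta_{n,m}$ the answers are observed and $\theta$ is known. In ${\cal B}_n$ the abilities are observed. In ${\cal W}_n$ one observes
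\[
dY(x)=\sqrt{f(x)}\,dx+\tfrac12n^{-1/2}\,dW(x),\qquad x\in I,
\]
with a Wiener process $W$.

We write $\TV(P,Q)=2\sup_A|P(A)-Q(A)|$ and denote the Le Cam distance by $\Delta$. Answers can be simulated from abilities when $\theta$ is known. Hence
\[
\Delta({\cal A}^\theta_{n,m},{\cal B}_n)=\inf_K\sup_{f\in{\cal F}}\TV(KP_{\theta,f},f^{\otimes n}),
\]
where $K$ runs through all Markov kernels. For unknown difficulties the kernel must not depend on $\theta$, which leads to the deficiency
\[
\delta_{n,m}=\inf_K\sup_{\theta\in\Theta,\,f\in{\cal F}}\TV(KP_{\theta,f},f^{\otimes n})\ \ge\ \sup_\theta\Delta({\cal A}^\theta_{n,m},{\cal B}_n).
\]
Nussbaum (1996) proves that $\Delta({\cal B}_n,{\cal W}_n)\to0$ on H\"older balls of smoothness greater than $1/2$ whose elements are uniformly bounded away from zero. Our main result is the following.

\begin{theo}\label{T:main}
For arbitrary sequences $m=m_n$ and $\theta=\theta^{(n)}\in\Theta$ the following statements are equivalent:
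\[
\mbox{\rm(a) } m/m^*\to\infty;\quad \mbox{\rm(b) }\delta_{n,m}\to0;\quad
\mbox{\rm(c) }\Delta({\cal A}^\theta_{n,m},{\cal B}_n)\to0;\quad
\mbox{\rm(d) }\Delta({\cal A}^\theta_{n,m},{\cal W}_n)\to0.
\]
Moreover, for all sufficiently large $n$, all $2\le m\le\nu^4$ and all $\theta\in\Theta$,
\begin{equation}\label{order}
c\min\{1,(m^*/m)^{t/2}\}\le\Delta({\cal A}^\theta_{n,m},{\cal B}_n)\le C\min\{1,(m^*/m)^{t/2}\}.
\end{equation}
\end{theo}

The range in (\ref{order}) extends beyond the threshold by a power of $n$, since $2+1/t<4$.

\section{Calibration of the Items}

The score $S_j=\sum_kX_{j,k}$ is sufficient for $\beta_j$, and the likelihood of $\beta_j$ depends on $\theta$ only through the test characteristic curve
\[
\mu(z)=\frac1m\sum_{k=1}^m\Lambda(z-\theta_k).
\]
A single difficulty is estimable at the rate $n^{-1/2}$, which would be too slow for our purpose. We show that $\mu$ can be estimated much more accurately. More generally, let $\mu_J$ be the corresponding average over a set $J$ of items.

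Put $p_{kl}=P(X_{1,k}=0,X_{1,l}=1)$ for $k\ne l$. These probabilities, and also their conditional versions given $\beta_1$, satisfy
\begin{equation}\label{ratio}
p_{kl}\in[c_0,1],\qquad p_{kl}=e^{\theta_k-\theta_l}p_{lk},
\end{equation}
with $c_0=c_0(R)>0$. This is the basis of pairwise calibration (Choppin (1968)). Let $\lambda$ be a smooth function on $[0,1]$ which equals $\log$ on $[c_0,1]$. Define
\[
\vartheta_k(p)=\frac1m\sum_{l\ne k}\{\lambda(p_{kl})-\lambda(p_{lk})\},\qquad
H_z(p)=\frac1{\#J}\sum_{k\in J}\Lambda(z-\vartheta_k(p)).
\]
Then $H_z(p)=\mu_J(z)$ for every array which satisfies (\ref{ratio}). Let $\hat p'$ and $\hat p''$ be the empirical arrays of two disjoint groups of $\lfloor n/2\rfloor$ persons. We use the half-sample jackknife of Quenouille (1949),
\[
\hat\mu_J(z)=2H_z\big((\hat p'+\hat p'')/2\big)-\{H_z(\hat p')+H_z(\hat p'')\}/2 ,
\]
and write $\hat\mu$ if $J$ contains all items.

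\begin{lem}\label{L:cal}
Let $\eta$ be the supremum of $|\hat\mu_J(z)-\mu_J(z)|$ over the complex rectangle $|\Re z|\le R+1$, $|\Im z|\le1$. Then
$E\eta^2\le C\{(n\,\#J)^{-1}+n^{-3}\}$.
\end{lem}

\section{Estimation of the Ability Density}\label{S:est}

The finest frequency of $f$ which the data can resolve turns out to be
\[
\omega=\min\Big\{\nu,\ \sqrt{m\log(e+\nu^2/m)},\ m\Big\}.
\]
The three terms come from sampling, from measurement error and from the lack of identification.

Since $\omega$ does not change when $m$ is replaced by $\min\{m,\lceil\nu^2\rceil\}$, we score only that many items. For the construction in this section, $m$, $S_i$, $\mu$ and $\hat\mu$ refer to this set of items. Put $w=c_1\omega$ with a small constant $c_1$. If $w<1$ we use the estimator zero. Otherwise fix $x\in I$ and $j\in\{0,1\}$ with $j<s$, and set
\[
\psi(z)=w^{1+j}\Big(\frac{\sin w(z-x)}{w(z-x)}\Big)^{2r+6}Q(w(z-x)).
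\]
Here $Q$ is the polynomial of degree at most $r$ for which $\int_I\psi g=g^{(j)}(x)$ holds for all polynomials $g$ of degree at most $r$. Thus $\psi$ is a local polynomial kernel which is also an entire function.

We look for a function of the score whose conditional mean is nearly $\psi(\beta)$. Let $\hat u_k$ be the smallest solution of $\hat\mu(u)=k/m$ in $[-R-1,R+1]$, and put
\[
\hat a(k)=\frac{\int_{-1}^1\psi(\hat u_k+iy)\hat\phi_k(y)\,dy}{\int_{-1}^1\hat\phi_k(y)\,dy},\qquad
\hat\phi_k(y)=\exp\Big\{m\int_{\hat u_k}^{\hat u_k+iy}\hat\mu(z)\,dz-iky\Big\}.
\]
We set $\hat a(k)=0$ if this is undefined. The estimator $\hat f_j(x)$ is the average of $\hat a(S_1),\ldots,\hat a(S_n)$, truncated to $[-L,L]$.

\begin{lem}\label{L:est}
Uniformly in $\theta\in\Theta$, $f\in{\cal F}$ and $x\in I$ we have
$E|\hat f_j(x)-f^{(j)}(x)|^2\le C\omega^{2j-2s}$.
\end{lem}

This rate cannot be improved, even if the difficulties are known.

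\begin{theo}\label{T:rate}
For all $n,m\ge2$ and all $\theta^0\in\Theta$,
\[
c\,\omega^{-2s}\le\inf_{\hat f}\sup_fE_{\theta^0,f}\|\hat f-f\|^2\le\sup_{\theta,f}E_{\theta,f}\|\hat f_0-f\|^2\le C\omega^{-2s}.
\]
\end{theo}

In particular the minimax risk has the order $m^{-2s}$ for $m\le\log n$, the order $(m\log n)^{-s}$ for $\log n\le m\le\nu^{2-\varepsilon}$ with fixed $\varepsilon>0$, and the order $n^{-2s/(2s+1)}$ for $m\ge\nu^2$. The first two regimes parallel those of Vinayak et al.\ (2019).

\section{Plausible Values}\label{S:pv}

We begin with a general lemma on posterior draws. Let $0<\tau\le1$. Assume that, given $\beta\in I$, a real random variable $Y$ has the density $\exp\{\tau^{-2}(y\beta-\int_0^\beta\mu)\}$ with respect to a fixed measure, and that
\begin{equation}\label{E}
c\le\mu'\le C,\qquad|\mu''|\le C,\qquad E(Y|\beta)=\mu(\beta),\qquad E(|Y-\mu(\beta)|^6\mid\beta)\le C\tau^6 .
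\end{equation}
This covers $Y=S_1/m$ with $\tau=m^{-1/2}$. It also covers ${\cal L}(Y|\beta)=\mathsf N(\beta,\tau^2)$, with $\mu(\beta)=\beta$.

Let $\pi$ be a density on $I$ with $c\le\pi\le C$ and Lipschitz constant at most $C$. Draw $\beta$ from $\pi$, then $Y$ given $\beta$, and then $\beta'$ from the posterior given $Y$. The operator $\Pi g(\beta)=E(g(\beta')|\beta)$ is a self-adjoint contraction of $L_2(\pi)$. If $\beta$ has the density $\pi g$ instead, and the same posterior is used, then $\beta'$ has the density $\pi\,\Pi g$.

\begin{lem}\label{L:gibbs}
Put $\partial g=|g'(-R)|+|g'(R)|$. If $g$ has a square integrable second derivative, then
\begin{equation}\label{g1}
\|\Pi g-g\|\le C\tau^2(\|g'\|+\|g''\|)+C\tau^{3/2}\partial g .
\end{equation}
For $s\le2$ we have
\begin{equation}\label{g2}
\|\Pi g-g\|\le C\tau^s\|g\|_s+C\tau^{3/2}\partial g,
\end{equation}
where the last term is omitted if $s\le1$.
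\end{lem}

Thus a good prior must be close to $f$ in its derivatives. For $s\le1$ our \emph{pilot} is the uniform density. For $s>1$ it is the minimizer over $\pi\in{\cal F}$ of
\begin{equation}\label{pilot}
\|\pi-\hat f_0\|^2+\sum_{x=\pm R}\big\{(\pi(x)-\hat f_0(x))^2+\nu^{-2}(\pi'(x)-\hat f_1(x))^2\big\}.
\end{equation}

From now on all $m$ items are scored again. Given a prior $\pi$ and $\tau\in[m^{-1/2},1]$, a score $S$ is converted into a synthetic ability in three steps.
\begin{enumerate}
\item Draw $\beta'$ from the density on $I$ proportional to $\pi(\beta)\exp\{S\beta-m\int_0^\beta\hat\mu\}$.
\item Draw $Y$ from $\mathsf N(\beta',\tau^2)$.
\item Draw $\tilde\beta$ from the density on $I$ proportional to $\pi(\beta)\exp\{-(Y-\beta)^2/(2\tau^2)\}$.
\end{enumerate}
Step 1 is the usual plausible value. Steps 2 and 3 leave $\pi$ invariant and serve to hide the calibration error. Because of them, $\hat\mu$ may be computed from the same persons whose scores are converted.

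The priors are chosen by the sample splitting device of Nussbaum (1996). Divide the persons into two halves. Compute a pilot $\pi_1$ from the answers of the first half and use it to convert the scores of the second half. From these synthetic abilities simulate fresh answers to $m$ items of difficulty zero, and compute a pilot $\pi_2$ from them. Finally convert the scores of the first half with $\pi_2$. This defines a kernel $K_\tau$ which does not depend on $\theta$ or $f$. Let $K^\theta_\tau$ be the same kernel with $\mu$ in place of $\hat\mu$ in step 1.

\begin{theo}\label{T:up}
Let $n\ge4$, $m\ge\nu^2$ and $\tau\in[m^{-1/2},1]$. Put $\rho(\tau)=\nu^{1/2}(\tau\nu)^t+(\tau\nu)^{3/2}$. Uniformly in $\theta$ and $f$,
\begin{align*}
\TV(K^\theta_\tau P_{\theta,f},f^{\otimes n})&\le C\rho(\tau),\\
\TV(K_\tau P_{\theta,f},f^{\otimes n})&\le C\rho(\tau)+C(m^{-1/2}+n^{-1})/\tau .
\end{align*}
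\end{theo}

\section{Lower Bounds}

The two branches of (\ref{mstar}) have different causes. For $s\le2$, a single oscillation on the scale $m^{-1/2}$ can be detected from the abilities but is damped in the answers. For $s>2$ the obstruction is cumulative. Each of about $\nu$ local features of $f$ loses a fraction $\nu^2/m$ of its information, and the total loss becomes visible when $\nu\cdot\nu^2/m$ reaches the order $\nu^{1/2}$ of the random fluctuations. We detect it by counting wrongly estimated signs. Related decision problems are used by Brown and Zhang (1998) and Ray and Schmidt-Hieber (2019).

\begin{theo}\label{T:low}
Let $n$ be sufficiently large. If $s>2$, assume that $m\le\nu^4$. Then, for every $\theta\in\Theta$,
\[
\Delta({\cal A}^\theta_{n,m},{\cal B}_n)\ge c\min\{1,(m^*/m)^{t/2}\}.
\]
\end{theo}

For $s>2$ we have $m^*=o(n^{1/2})$. The next result shows that the threshold can then be reached only by pooling information across persons. It applies to maximum likelihood scores, and to posterior means and plausible values under any prior fixed in advance.

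\begin{theo}\label{T:sep}
Let $\theta$ be known. Suppose that the kernel $K$ generates its $j$th output from the answers of person $j$ alone, independently for $j=1,\ldots,n$. If $\sup_f\TV(KP_{\theta,f},f^{\otimes n})\to0$, then $m/n^{1/2}\to\infty$.
\end{theo}

\section{Applications}

Assume that $m/m^*\to\infty$, and choose $\tau$ as in the proof of Theorem \ref{T:main}. Every procedure designed for an i.i.d.\ sample from $f$ may be applied to the output of $K_\tau$. For any uniformly bounded loss its risk changes by $o(1)$, uniformly in $\theta$ and $f$. Conversely, no procedure based on the answers has a smaller maximal risk than the best one based on the abilities. Therefore the minimax risks of all such decision problems about $f$ agree asymptotically in the Rasch model with unknown difficulties, in ${\cal B}_n$ and in ${\cal W}_n$.

As an example, let $F$ be the ability distribution function and $\tilde F$ the empirical distribution function of the synthetic abilities. Let $z_{n,\alpha}$ be the $\alpha$-quantile of the Kolmogorov statistic for $n$ observations. Then
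\[
\sup_{\theta,f}\Big|P\Big(\sup_x|\tilde F(x)-F(x)|\le z_{n,\alpha}\Big)-\alpha\Big|\to0 .
\]
This gives simultaneous confidence intervals for the population shares above all proficiency levels. Confidence bands for $f$ and goodness-of-fit tests carry over in the same way.

\section{Conclusions and Outlook}

We have found the test length at which the abilities may be treated as observed, and the optimal accuracy of density estimation at every test length. The results assume a known compact range of abilities on which $f$ is bounded away from zero. On the whole line the tails of $f$ will matter, since extreme abilities are measured less precisely. Our guarantee concerns the synthetic sample itself, and not its joint law with the answers or with background variables. The exact order of $\delta_{n,m}$ also remains open, as does that of the Le Cam distance for $m>\nu^4$.

\section{Proofs}

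Put $Z(z)=\prod_k(1+e^{z-\theta_k})$, so that $Z'/Z=m\mu$. The score of a person with ability $u$ has the probabilities $q_k(u)=\gamma_ke^{ku}/Z(u)$, where $\gamma_k>0$. Let $u_k=\mu^{-1}(k/m)$. For $u,u_k\in[-R-3,R+3]$ and $|y|\le\pi$ we have
\begin{gather}
c\le\mu'(u)\le C,\qquad|Z(u+iy)|\le Z(u)e^{-cmy^2},\label{Z}\\
cm^{-1/2}e^{-Cm(u-u_k)^2}\le q_k(u)\le Cm^{-1/2}e^{-cm(u-u_k)^2}.\label{q}
\end{gather}
The bound on $Z$ follows from $|1-p+pe^{iy}|^2=1-2p(1-p)(1-\cos y)$. For (\ref{q}), note that $\log q_k$ is maximal at $u_k$ and has the second derivative $-m\mu'$. Fourier inversion gives $q_k(u_k)\le Cm^{-1/2}$. If a sum of independent Bernoulli variables has an integer mean, then that mean is its mode (Darroch (1964)). Hence Chebyshev's inequality gives $q_k(u_k)\ge cm^{-1/2}$.

For the lower bounds we fix a smooth function $b$ with compact support in $(0,1)$, $\int b=0$ and $\int b^2=1$. Divide $I$ into $d$ equal cells, and let $b_i$ be $b$ composed with the increasing affine map of the $i$th cell onto $[0,1]$. If $c_2$ is small, then ${\cal F}$ contains all the densities
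\begin{equation}\label{fe}
f_e=\frac1{2R}\Big(1+a\sum_{i=1}^de_ib_i\Big),\qquad a=c_2d^{-s},\qquad e\in[-1,1]^d .
\end{equation}
The uniform density is $f_0$, and $E_0$ is the corresponding expectation.

\pf{Lemma \ref{L:cal}}
Fix $z$ with $|\Im z|\le2$. On this strip $\Lambda$ and each of its derivatives are bounded. Let $H'$ and $H''$ be the first two derivatives of $H_z$ at the true array $p$. Put $d'=\hat p'-p$ and $d''=\hat p''-p$. In the Taylor expansion of the jackknife the pure quadratic terms cancel, so that
\[
\hat\mu_J(z)-\mu_J(z)=\tfrac12H'[d'+d'']+\tfrac12H''[d',d'']+{\rm Rem}.
\]
The remainder is bounded by $C$ times an average of third absolute powers of entries of $d'$ and $d''$. Hence $E|{\rm Rem}|^2\le Cn^{-3}$.

Let $\xi$ and $\xi'$ be the indicator arrays of two different persons. Given their abilities, the means of $\xi$ and $\xi'$ satisfy (\ref{ratio}). Since $H_z$ is constant on the convex set defined by (\ref{ratio}), both $H'[\xi-p]$ and $H''[\xi-p,\xi'-p]$ have conditional mean zero. Changing one answer changes either quantity by at most $C/\#J$ if the item belongs to $J$, and by at most $C/m$ otherwise. The Efron--Stein inequality, applied conditionally on the abilities, bounds both second moments by $C/\#J$.

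Now $H'[d']$ is an average of $\lfloor n/2\rfloor$ orthogonal terms of the first kind, and $H''[d',d'']$ is an average of $\lfloor n/2\rfloor^2$ orthogonal terms of the second kind. This proves the asserted bound for each fixed $z$. Cauchy's formula on the boundary of $\{|\Re z|\le R+2,\,|\Im z|\le2\}$ extends it to the supremum. \qed

\pf{Lemma \ref{L:est}}
If $w<1$, then $\omega$ is bounded and the claim is trivial. Otherwise $m\ge w/c_1\ge1/c_1$, so we may assume that $m$ is large. Also $m\le\lceil\nu^2\rceil\le n$.

The set $w(I-x)$ contains $[0,R]$ or $[-R,0]$. Hence the Gram matrix which determines $Q$ is uniformly positive definite, and the coefficients of $Q$ are bounded. Taylor's formula and the bound $|\sin z/z|\le Ce^{|\Im z|}/(1+|z|)$ give
\begin{equation}\label{psi}
\Big|\int_I\psi f-f^{(j)}(x)\Big|\le Cw^{j-s},\qquad|\psi(u+iy)|\le Cw^jM(u)e^{Cw|y|},
\end{equation}
where $M(u)=w(1+w|u-x|)^{-2}$. Put $G=\exp(C_1w^2/m)$ with a large constant $C_1$ which does not depend on $c_1$. Since $w\le c_1m$, a term $e^{-cm}$ absorbs fixed powers of $m$, $e^w$ and $G$ if $c_1$ is small. We use this repeatedly.

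\smallskip
{\it Known difficulties.} Put $\phi_{k,u}(y)=Z(u+iy)e^{-iky}/Z(u)$ and
\[
a_u(k)=\frac1{2\pi q_k(u)}\int_{-1}^1\psi(u+iy)\phi_{k,u}(y)\,dy=\frac1{2\pi i\gamma_k}\int_{u-i}^{u+i}\psi(z)Z(z)e^{-kz}\,dz .
\]
Call $k$ central if $|u_k|\le R+1/2$. The central indices form a range $k_1\le k\le k_2$ with $u_{k_1}\le-R-1/4$ and $u_{k_2}\ge R+1/4$. By Hoeffding's inequality a score is non-central with probability at most $2e^{-cm}$. Set $a(k)=a_{u_k}(k)$ for central $k$, and $a(k)=0$ otherwise. By (\ref{Z}), (\ref{q}) and (\ref{psi}),
\begin{equation}\label{abound}
|a(k)|\le Cw^jM(u_k)\sqrt m\int e^{Cw|y|-cmy^2}dy\le Cw^jM(u_k)G .
\end{equation}

We claim that
\begin{equation}\label{unb}
\Big|\sum_ka(k)q_k(\beta)-\psi(\beta)\Big|\le Ce^{-cm}\qquad\mbox{for all }\beta\in I .
\end{equation}
For real $u$ between $\beta$ and $u_k$ we have
\begin{equation}\label{mono}
\frac{Z(u)}{Z(\beta)}e^{-k(u-\beta)}=\frac{q_k(\beta)}{q_k(u)}\le1 .
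\end{equation}
Move the path in $a(k)q_k(\beta)$ from $\Re z=u_k$ to $\Re z=\beta$. By (\ref{Z}) and (\ref{mono}), the horizontal segments at $\Im z=\pm1$ contribute $O(e^{-cm})$. After summing the geometric series we are left with
\[
\frac1{2\pi i}\int_{\beta-i}^{\beta+i}\psi(z)\frac{Z(z)}{Z(\beta)}\,\frac{e^{-k_1(z-\beta)}-e^{-(k_2+1)(z-\beta)}}{1-e^{-(z-\beta)}}\,dz .
\]
Indent the path to the right of $\beta$ and separate the two terms of the numerator. Move the first term to $\Re z=u_{k_1}$, which picks up the residue $\psi(\beta)$. Move the second term to $\Re z=u_{k_2}$, which crosses no pole. On the new paths the denominator is bounded away from zero. The horizontal parts are again $O(e^{-cm})$. So are the vertical parts, because the ratio in (\ref{mono}) is at most $e^{-cm}$ when $u=u_k$ and $|u_k-\beta|\ge1/4$. This proves (\ref{unb}).

Put $M_i=M(u_{S_i})$ if $S_i$ is central, and $M_i=0$ otherwise. By (\ref{q}), each central score has probability at most $C/m$, and the points $u_k$ are at least $c/m$ apart. As $w\le m$, it follows that $EM_i\le C$ and $EM_i^2\le Cw$. Together with (\ref{psi}), (\ref{abound}) and (\ref{unb}) this yields
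\begin{equation}\label{mse}
E\Big|\frac1n\sum_ia(S_i)-f^{(j)}(x)\Big|^2\le Cw^{2j}(w^{-2s}+G^2w/n).
\end{equation}

{\it Unknown difficulties.} Lemma \ref{L:cal} gives $mE\eta^2\le C/n$. Hence, for a small constant $c_3$, the event ${\cal G}=\{\sqrt m\,\eta\le c_3\}$ fails with probability at most $C/n$. Because of the truncation, its complement contributes at most $C/n$ to the risk.

On ${\cal G}$ the solution $u=\hat u_k$ exists for all central $k$. Whenever it exists, $|u-u_k|\le C\eta\le m^{-1/2}$. Therefore $q_k(u)\ge cm^{-1/2}$ and $M(u)\le(1+w/\sqrt m)^2M(u_k)$. Moreover,
\[
|\hat\phi_k(y)-\phi_{k,u}(y)|\le m\eta|y|\,e^{m\eta|y|-cmy^2},\qquad
\int_{-1}^1\phi_{k,u}(y)\,dy=2\pi q_k(u)+O(e^{-cm}).
\]
So the denominator of $\hat a(k)$ equals $2\pi q_k(u)\{1+O(\sqrt m\,\eta+e^{-cm})\}$, and it is at least $cm^{-1/2}$ in modulus. Estimating the numerator as in (\ref{abound}) shows that $|\hat a(k)|\le Cw^{j+1}G$ for all $k$. For central $k$, a shift of the path gives $a_u(k)=a(k)+O(e^{-cm})$, and thus
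\[
|\hat a(k)-a(k)|\le Cw^jG\,M(u_k)\sqrt m\,\eta+Ce^{-cm}.
\]
With $\bar M=n^{-1}\sum_iM_i$ we have $E\,1_{\cal G}\,m\eta^2\bar M^2\le C(mE\eta^2+{\rm var}\,\bar M)\le Cw/n$. Non-central scores contribute $O(e^{-cm})$ in mean square. Hence the bound (\ref{mse}) holds for $\hat f_j(x)$ as well.

Finally put $v=\nu^2/m\ge1/2$. If $2C_1c_1^2\le1/2$, then
\[
G^2w^{2s+1}/n\le(e+v)^{1/2}\{\log(e+v)/v\}^{s+1/2}\le C ,
\]
which completes the proof. \qed

\pf{Theorem \ref{T:rate}}
The upper bound is Lemma \ref{L:est} with $j=0$. The lower bound $c\nu^{-2s}$ is classical for ${\cal B}_n$, and so it holds for the answers too. For the two remaining bounds we use the following fact. A subspace of $\mathbb R^{2N}$ of codimension at most $N$ contains a vector $e\in[-1,1]^{2N}$ with at least $N$ entries equal to $\pm1$. Indeed, any vertex of its intersection with the cube has this property.

First take $d=2(m+1)$ in (\ref{fe}), and choose such a vector with $\sum_ie_i\int b_iq_k=0$ for $k=0,\ldots,m$. Then $f_e$ and $f_0$ give the same law of the answers, while $\|f_e-f_0\|^2\ge cm^{-2s}$. This proves the bound $cm^{-2s}$.

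Now put $N=\lceil(s+1/2)\log(e+\nu^2/m)\rceil$. It remains to prove the bound $c(mN)^{-s}$, which follows from the preceding one if $N>m$. So let $\varrho=\sqrt{N/m}\le1$. Divide $I$ into $B=\lceil A/\varrho\rceil$ equal blocks, with a large constant $A$, and each block into $2N$ cells. Then $d=2NB$ has the order $\sqrt{mN}$, and the half-length $h$ of a block satisfies $h/\varrho\le R/A$. In each block choose a vector as above such that $g=\sum e_ib_i$ is orthogonal to all polynomials of degree less than $N$. We consider the $2^B$ densities (\ref{fe}) obtained by attaching a sign to each block.

Let $u$ be the centre of a block. The function $\Xi(z)=(q_k(u+z)/q_k(u))_k$ is analytic with values in $L_2(q(u))$, and for $|z|\le1$
\[
\|\Xi(z)\|^2_{L_2(q(u))}=\frac{Z(u)Z(u+2\Re z)}{|Z(u+z)|^2}\le e^{Cm|z|^2}.
\]
By Cauchy's estimates on $|z|=\varrho$, the function $\Xi$ differs on $[-h,h]$ from its Taylor polynomial of degree $N-1$ by at most $2(h/\varrho)^Ne^{CN}$ in norm. Jensen's inequality gives $\int_{-h}^h\Xi_k\ge2he^{-mh^2}\ge2he^{-N}$. Changing the sign of this block therefore changes the law of a score by a $\chi^2$-divergence of at most
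\[
Ca^2\sum_kq_k(u)\frac{\big(\int_{-h}^hg(u+z)\Xi_k(z)\,dz\big)^2}{\int_{-h}^h\Xi_k(z)\,dz}
\le Ca^2h(R/A)^{2N}e^{CN}\le Ca^2he^{-N}.
\]
Here $A$ is chosen sufficiently large. Since $h=2RN/d$, we obtain
$na^2he^{-N}\le C(\nu^2/m)^{s+1/2}e^{-N}\le C$. Each block has $\|g\|^2\ge ch$. Assouad's lemma (Tsybakov (2009), Section 2.7.2) now gives the lower bound $cBa^2h\ge c(mN)^{-s}$. \qed

\pf{Lemma \ref{L:gibbs}}
The norms of $L_2(I)$ and $L_2(\pi)$ are comparable. Assume first that $\partial g=0$. Put $v=g'/\mu'$, $D=|Y-\mu(\beta)|$ and $D'=|Y-\mu(\beta')|$. Then $|\beta-\beta'|\le C(D\vee D')$, and
\[
g(\beta')-g(\beta)=v(\beta')\{\mu(\beta')-Y\}+v(\beta)\{Y-\mu(\beta)\}+T,
\]
where
\[
T=\int_\beta^{\beta'}\{v(u)-v(\beta')\}\mu'(u)\,du+\{v(\beta')-v(\beta)\}\{Y-\mu(\beta)\}.
\]
We take conditional expectations given $\beta$. The second term has mean zero. For the first term we integrate by parts in the posterior, as in Diaconis and Ylvisaker (1979). As $v(\pm R)=0$,
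\[
E\big(v(\beta')\{\mu(\beta')-Y\}\mid Y\big)=\tau^2E\Big(\frac{(v\pi)'}{\pi}(\beta')\ \Big|\ Y\Big).
\]
The $L_2$-norm of this expression is at most $C\tau^2(\|g'\|+\|g''\|)$.

By the Cauchy--Schwarz inequality, $T^2$ is at most $C(D\vee D')^3$ times the integral of $v'^2$ between $\beta$ and $\beta'$. Given $Y$, the variables $\beta$ and $\beta'$ are exchangeable. Thus, for each $u$, (\ref{E}) gives
\begin{align*}
E(D\vee D')^31\{u\mbox{ lies between }\beta\mbox{ and }\beta'\}&\le2E\,D^31\{|u-\beta|\le CD\}\\
&\le C\int\min\{\tau^3,\tau^6|u-x|^{-3}\}\,dx\le C\tau^4 .
\end{align*}
Hence $ET^2\le C\tau^4\|v'\|^2$, and (\ref{g1}) follows in the case $\partial g=0$.

In general, let $\chi$ be a smooth function supported in $[-R,R]$ with $\chi'(0)=1$. Put $g_2(x)=\tau\sum_\pm g'(\pm R)\chi((x\mp R)/\tau)$. Then $\partial(g-g_2)=0$ and
\[
\|g_2\|+\tau^2(\|g_2'\|+\|g_2''\|)\le C\tau^{3/2}\partial g .
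\]
Since $\Pi$ is bounded, (\ref{g1}) follows.

For (\ref{g2}), normalize $\|g\|_s=1$ and extend $g$ to $\mathbb R$ with a comparable norm. Convolve it with a smooth, symmetric, compactly supported probability density at the scale $\tau$. The result $g_\tau$ satisfies $|g_\tau-g|\le C\tau^s$ and $|g_\tau'|+|g_\tau''|\le C\tau^{s-2}$. Furthermore $\partial g_\tau\le C\tau^{s-1}+1\{s>1\}\partial g$. It remains to apply (\ref{g1}) to $g_\tau$. \qed

\pf{Theorem \ref{T:up}}
Let $\pi$ be a pilot computed from at least $\lfloor n/2\rfloor$ persons who follow the Rasch model, and put $g=f/\pi$. Then $\|g\|_s\le C$. For $s>1$, Lemma \ref{L:est} and the definition (\ref{pilot}) give
\[
E\|g-1\|^2\le C\nu^{-2s},\qquad E(\partial g)^2\le C\nu^{2-2s},
\]
because $m\ge\nu^2$. For $s>2$ we also have
\[
\|g'\|+\|g''\|\le C\nu^2\|g-1\|+C\nu^{2-s}.
\]
To see this, approximate $g-1$ by its Taylor polynomial on cells whose length has the order $1/\nu$, and use the equivalence of norms on polynomials of degree $r$.

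Let $\Pi_1$ be the operator of Lemma \ref{L:gibbs} for the Rasch score, and $\Pi_2$ the one for Gaussian noise of variance $\tau^2$. Recall that $n=\nu^{2s+1}$ and $m^{-1/2}\le\tau$. Then Lemma \ref{L:gibbs} yields
\[
nE\|\Pi_lg-g\|^2\le Cn\big\{\nu^{-s}(\tau\nu)^t+\tau^{3/2}\nu^{1-s}\big\}^2=C\rho(\tau)^2,\qquad l=1,2 .
\]
Apply steps 1 to 3, with the true $\mu$, to persons who are independent of $\pi$. Given $\pi$, the outputs are i.i.d.\ with the density $\pi\,\Pi_2\Pi_1g$. As $\Pi_2$ is a contraction and $f\ge\kappa$, the $\chi^2$-divergence of this density from $f$ is at most $C\|\Pi_1g-g\|^2+C\|\Pi_2g-g\|^2$. The Kullback--Leibler divergence $\mathsf{KL}$ is additive and is bounded by the $\chi^2$-divergence. By Pinsker's inequality, the conditional law of up to $n$ outputs is therefore within $C\rho(\tau)$ of that of a true sample, in expected total variation.

Under $K^\theta_\tau$, consider the answers of the first half together with the outputs of the second half. At the cost $C\rho(\tau)$ we may replace those outputs by a true sample from $f$ which is independent of the first half. The rest of the construction is a Markov kernel applied to this pair. After the replacement, $\pi_2$ is a pilot from a Rasch model which is independent of the first half. A second application of the preceding bound proves the first assertion.

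For the second assertion we condition on all answers, so that $\hat\mu$ is fixed. Let $\hat P$ and $P$ be the laws in step 1 under $\hat\mu$ and $\mu$, for the same prior and score. Then $|(\log d\hat P/dP)'|\le m\eta$ on $I$. The density of $P$ is proportional to $\pi e^{-V}$ with $V''\ge cm$ and $c\le\pi\le C$. By the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma (see Bakry et al.\ (2014), Chapter 5), it satisfies the logarithmic Sobolev inequality
\[
\mathsf{KL}(P',P)\le\frac Cm\int|(\log dP'/dP)'|^2\,dP'.
\]
This implies $W_2^2(P',P)\le(C/m)\,\mathsf{KL}(P',P)$ for the quadratic Wasserstein distance (Otto and Villani (2000), Gozlan (2009)). Hence $W_2(\hat P,P)\le C\eta$.

By an optimal coupling and the convexity of $\mathsf{KL}$, the two laws of $Y$ in step 2 have a divergence of at most $C\eta^2/\tau^2$. This holds uniformly in the prior and the score. The later steps use $\beta'$ only through $Y$, and they are the same for both kernels. By the chain rule, the two conditional laws of the whole output have a divergence of at most $Cn\eta^2/\tau^2$. Pinsker's inequality and Lemma \ref{L:cal} give
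\[
\TV(K_\tau P_{\theta,f},K_\tau^\theta P_{\theta,f})\le C\sqrt n\,E\eta/\tau\le C(m^{-1/2}+n^{-1})/\tau ,
\]
which completes the proof. \qed

\pf{Theorem \ref{T:low}}
Appending items of difficulty zero cannot increase the distance. We may therefore assume that $m\ge Am^*$ for a large constant $A$.

\smallskip
{\it The case $s\le2$.} Take $d=\lceil A_1\sqrt m\rceil$ and $e=(1,\ldots,1)$ in (\ref{fe}), and put $U=\sum_ib_i$. Then $na^2\le1$. The likelihood ratio $\ell=\prod_j(1+aU(\beta_j))$ satisfies $E_0(\ell-1)^2\ge na^2$. Burkholder's inequality, applied to the martingale of partial products, gives $E_0(\ell-1)^4\le C(na^2)^2$. By H\"older's inequality,
\[
\TV(f_e^{\otimes n},f_0^{\otimes n})=E_0|\ell-1|\ge c\sqrt n\,a ,
\]
where $c$ does not depend on $A_1$.

On the other hand $U=V'$ with $V(\pm R)=0$ and $|V|\le C/d$. Integration by parts gives
\[
E_0(U(\beta)|S)=E_0\big(V(\beta)\{m\mu(\beta)-S\}\mid S\big).
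\]
Hence the $\chi^2$-divergence between the two laws of a score is at most $Ca^2m/d^2$. It follows that $\TV(P_{\theta,f_e},P_{\theta,f_0})\le C\sqrt n\,a/A_1$. Kernels do not increase total variation. For large $A_1$ the triangle inequality therefore shows that the Le Cam distance is at least $c\sqrt n\,a\ge c(m^*/m)^{s/2}$.

\smallskip
{\it The loss of information in a cell.} Let $m\ge d^2$ and let $\beta$ be uniform on the $i$th cell. We show that
\begin{equation}\label{vt}
cd^2/m\le E\,{\rm var}(b_i(\beta)|S)\le Cd^2/m .
\end{equation}
For the upper bound, predict $b_i(\beta)$ by $b_i(\mu^{-1}(S/m))$, with $S/m$ truncated to $\mu(I)$. The lower bound is a van Trees inequality (cf.\ Gill and Levit (1995)). For any statistic $T(S)$, integration by parts gives
\[
E\big[\{b_i(\beta)-T(S)\}\{b_i''(\beta)+b_i'(\beta)(S-m\mu(\beta))\}\big]=-E\,b_i'(\beta)^2 .
\]
The right side is at least $cd^2$ in modulus. The second factor on the left has a second moment of at most $C(d^4+d^2m)$. Now apply the Cauchy--Schwarz inequality.

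\smallskip
{\it The case $s>2$.} Take $d=\lceil\nu\rceil$ in (\ref{fe}), so that $a^2n/d$ lies between positive constants. Put the uniform prior on $e\in\{-1,1\}^d$. In the Rasch experiment we additionally reveal the cell of each ability, which can only reduce Bayes risks. The cell labels are independent of $e$. Given the labels, the cells form independent experiments, and the $i$th of them has $n_i$ observations and depends on $e_i$ only.

Relative to $f_0$, one observation in cell $i$ has the likelihood ratio $1+ae_iU$. Here $U=b_i(\beta)$ if abilities are observed, and $U=E_0(b_i(\beta)|S,\mbox{cell})$ in the Rasch experiment. In both cases $U$ is bounded and centred. Its variance is $1$ in the first case. In the second case it is $v_i$, where $1-v_i$ has the exact order $d^2/m$ by (\ref{vt}). Let $p_i$ and $p_i'$ be the respective Bayes error probabilities for $e_i$, given the labels. Always $p_i\le p_i'$.

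Let $\Omega$ be the event that $|n_i-n/d|\le n/d^2$ for all $i$. By Chebyshev's inequality, $P(\Omega^c)\le d^4/n\to0$. The Bayes rule takes the sign of a sum of $n_i$ i.i.d.\ terms of the form
\[
\frac1{2a}\log\frac{1+aU}{1-aU}=U+O(a^2).
\]
These terms have the mean $e_ia\,E_0U^2+O(a^2)$ and the variance $E_0U^2+O(a)$. On $\Omega$ the Berry--Esseen theorem thus gives
\[
p_i=\Phi(-a\sqrt{n_i})+O(a),\qquad p_i'=\Phi(-a\sqrt{n_iv_i})+O(a),
\]
with the standard normal distribution function $\Phi$. Since $m\le\nu^4$ and $s>2$, we have $a=o(d^2/m)$. Putting $p=\Phi(-a\sqrt{n/d})$, we conclude that on $\Omega$
\begin{equation}\label{gap}
|p_i-p|\le C/d,\qquad cd^2/m\le p_i'-p_i\le Cd^2/m .
\end{equation}

The task is to estimate $e$. If $N$ signs are wrong, the loss is $\varphi(N)$, defined as $(N-dp)/(3\sqrt d)$ truncated to $[-1,1]$. The signs are independent under the posterior and $\varphi$ is nondecreasing. So the coordinatewise Bayes rule is optimal in both experiments. Given the labels, its errors are independent Bernoulli variables with the parameters $p_i$ and $p_i'$, respectively. Replacing these parameters one at a time, we find that the two conditional Bayes risks differ by
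\[
\sum_{i=1}^d(p_i'-p_i)\,E\{\varphi(N_i+1)-\varphi(N_i)\}\ \ge\ 0 .
\]
Here $N_i$ is a sum of independent Bernoulli variables with the parameters $p_l'$ for $l<i$ and $p_l$ for $l>i$.

On $\Omega$, (\ref{gap}) gives $|EN_i-dp|\le C+Cd^3/m\le\sqrt d$ for large $A$ and $n$. Also ${\rm var}\,N_i\le d/4$. Hence $|N_i-dp|\le2\sqrt d$ with probability at least $3/4$, and then the increment of $\varphi$ equals $1/(3\sqrt d)$. The Bayes risks therefore differ by at least $cd^{5/2}/m\ge c\,m^*/m$. As $|\varphi|\le1$, this difference is a lower bound for the Le Cam distance. \qed

\pf{Theorem \ref{T:sep}}
Take $d=1$ and $e=1$ in (\ref{fe}). Let $\mathsf H$ be the Hellinger distance, and let $Q_0,Q_1$ be the laws of one person's answers under $f_0,f_1$. The likelihood ratio of $Q_1$ to $Q_0$ is $E_0(1+ab_1(\beta)|S)$. The square root is strongly concave on bounded intervals, so (\ref{vt}) gives
\[
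\mathsf H^2(f_0,f_1)-\mathsf H^2(Q_0,Q_1)\ge cE_0\,{\rm var}_0(b_1(\beta)|S)\ge c/m .
\]
For the kernel $K_j$ of person $j$, the triangle inequality and data processing now yield
\[
\mathsf H(K_jQ_0,f_0)+\mathsf H(K_jQ_1,f_1)\ge\mathsf H(f_0,f_1)-\mathsf H(Q_0,Q_1)\ge c/m .
\]
If two product measures approach each other in total variation, then the sum of the squared Hellinger distances of their factors tends to zero. Hence $n/m^2\to0$. \qed

\pf{Theorem \ref{T:main}}
Note that $\nu^{1/2}(\tau\nu)^t=(\tau^2m^*)^{t/2}$. Assume (a). Since $s>1/2$, we have $m^*=o(n^2)$, so that $\zeta=\sqrt{m^*}(m^{-1/2}+n^{-1})\to0$. The choice $\tau=(\zeta/m^*)^{1/2}$ is admissible in Theorem \ref{T:up} for large $n$. It gives
\[
\delta_{n,m}\le C(\zeta^{t/2}+\zeta^{3/4}+\zeta^{1/2})\to0,
\]
which is (b). Clearly (b) implies (c). By Nussbaum's theorem, (c) and (d) are equivalent. If (a) fails, then $m/m^*$ is bounded along a subsequence. There $m\le\nu^4$ eventually, and Theorem \ref{T:low} shows that (c) fails.

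The lower bound in (\ref{order}) is Theorem \ref{T:low}. The upper bound is trivial for $m<\nu^2$. For $\nu^2\le m\le\nu^4$ take $\tau=m^{-1/2}$ in the first assertion of Theorem \ref{T:up}. Then $1/\nu\le\tau\nu\le1$, so that $(\tau\nu)^{3/2}\le\nu^{1/2}(\tau\nu)^t$. Hence $\rho(\tau)\le2(m^*/m)^{t/2}$. \qed

\end{document}
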